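\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\SEQ}[4]{{\langle #1 ; #2 : #3 ; #4 \rangle}}
\newcommand{\cl}[1]{\left\lceil #1 \right\rceil}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\I}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Conolly-Like Solutions of Nested Recurrences Without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{$(\alpha,\beta)$-Conolly} sequence lists the positive integers in
order, repeating $m$ exactly $\alpha+\beta r_m$ times, where $r_m$ is the ruler
function. Erickson, Isgur, Jackson, Ruskey and Tanny proved, by pruning labelled
infinite trees, that this sequence solves a $2$-ary nested recursion if and only
if $\beta\ge0$, $\alpha+\beta>0$ and $\alpha$ is even. We give a short,
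self-contained proof in which one count, with no division into cases, replaces
the trees. It applies to the same explicit recursion and needs fewer initial
conditions. We also show that the theorem remains true when the two summands may
have different orders. Finally, we give brief proofs of two other results of
these authors: their second recursion for the Conolly sequence, and their
classification of the recursions solved by $\cl{n/2p}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nested, or meta-Fibonacci, recursions
\begin{equation}\label{eq:general}
R(n)=R\Bigl(n-s_1-\sum_{j=1}^{p_1}R(n-a_{1j})\Bigr)
    +R\Bigl(n-s_2-\sum_{j=1}^{p_2}R(n-a_{2j})\Bigr),
\end{equation}
with integer parameters $s_i\ge0$ and $p_i,a_{ij}\ge1$. Having two summands, such
a recursion is called \emph{$2$-ary}. It has \emph{order $p$} if $p_1=p_2=p$, and
following \cite{EIJRT} we then abbreviate it to
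$\SEQ{s_1}{a_{11},\ldots,a_{1p}}{s_2}{a_{21},\ldots,a_{2p}}$. A sequence is the
\emph{solution} with initial conditions $R(1),\ldots,R(c)$ if it begins with
these values and, for every $n>c$, it satisfies \eqref{eq:general} with all
arguments on the right between $1$ and $n-1$. By induction there is at most one
such sequence.

The basic example is Conolly's recursion $\SEQ{0}{1}{1}{2}$ \cite{Conolly}. Its
solution $1,2,2,3,4,4,4,5,\ldots$ is \emph{slow}, that is, nondecreasing and
containing every positive integer. The value $m$ occurs $r_m$ times, where the
\emph{ruler function} $r_m$ counts the powers $1,2,4,\ldots$ that divide $m$. For
integers $\alpha$ and $\beta$, a slow sequence in which each $m$ has frequency
\[
\phi(m)=\alpha+\beta r_m
\]
is called \emph{$(\alpha,\beta)$-Conolly}, and so is a recursion that has it as a
solution for some initial conditions. We denote this sequence by $C$ and put
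$C(n)=0$ for $n\le0$. With $N_m=\phi(1)+\cdots+\phi(m)$ and $N_0=0$, we have, for
$m\ge1$,
\begin{equation}\label{eq:runs}
C(n)=m \quad\text{if and only if}\quad N_{m-1}<n\le N_m .
\end{equation}

The key result of Erickson, Isgur, Jackson, Ruskey and Tanny
\cite[Theorem 4.1]{EIJRT} determines the pairs $(\alpha,\beta)$ that occur for
recursions with $p_1=p_2$, and exhibits a recursion for each pair. Their proof
builds on the tree method of \cite{JR,IRT}. It labels an infinite binary tree,
prunes it in four steps (modified when $\alpha<0$), and follows the last label
through four cases, one of which has three subcases. Isgur, Kuznetsov, Rahman and
Tanny \cite[Section 3]{IKRT} later solved a larger family containing the same
recursions, again with trees; see also \cite{Fox} for more general trees. For
order $1$ there are arguments that avoid trees, such as Tanny's induction
\cite{Tanny}. The closest in spirit to ours is Cloitre's direct count
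\cite[Section 4]{Cloitre}, which covers Conolly's recursion. We know of no
earlier proof without trees that covers all pairs $(\alpha,\beta)$.

Our proof shows that the two summands of the recursion are $\cl{C(n)/2}$ and
$\fl{C(n)/2}$. This splitting is not new: in \cite{JR,EIJRT} the summands count
left and right leaves. What is new is its verification. We compute the argument
of the first summand exactly, and locate it by counting the small terms in a
fixed list of $2p$ numbers. No induction, pruning or case analysis enters this
step, and no outside result is used.

In Section~\ref{sec:necessary} we obtain the restrictions on $(\alpha,\beta)$,
and in Section~\ref{sec:main} we complete the proof of the theorem. The rest of
the paper is supplementary. Section~\ref{sec:more} removes the assumption
$p_1=p_2$ and treats the recursion $\SEQ{0}{2}{3}{5}$.
Section~\ref{sec:ceiling} reproves the classification of \cite{EIJRT} for
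$\beta=0$, and Section~\ref{sec:conclusion} contains some closing comments.

\section{Restricting the Pairs $(\alpha,\beta)$}\label{sec:necessary}

The necessary conditions come from comparing growth rates. This is the idea of
\cite[Section 2]{EIJRT}, in a shortened form.

\begin{lemma}\label{lem:necessary}
If \eqref{eq:general} is $(\alpha,\beta)$-Conolly, then $\beta\ge0$,
$\alpha+\beta>0$ and $\alpha+2\beta=p_1+p_2$. Moreover
$C(n)/n\to1/(\alpha+2\beta)$.
\end{lemma}

\begin{proof}
Every $\phi(m)$ is positive, $r_1=1$, and $r_m$ is unbounded. Hence
$\alpha+\beta>0$ and $\beta\ge0$. Put $q=\alpha+2\beta>0$. Since
$r_1+\cdots+r_m=\sum_{k\ge0}\fl{m/2^k}=2m+o(m)$, we have $N_m=qm+o(m)$. By
\eqref{eq:runs} it follows that $C(x)=x/q+o(n)$, uniformly for $1\le x\le n$.
Substituting this in \eqref{eq:general} and multiplying by $q/n$ gives, in the
limit, $1=(1-p_1/q)+(1-p_2/q)$. Thus $q=p_1+p_2$.
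\end{proof}

\section{Conolly-Like Recursions of Every Order}\label{sec:main}

We now come to the main theorem.

\begin{theorem}[Erickson, Isgur, Jackson, Ruskey and Tanny]\label{thm:main}
An $(\alpha,\beta)$-Conolly recursion of the form \eqref{eq:general} with
$p_1=p_2$ exists if and only if $\beta\ge0$, $\alpha+\beta>0$ and $\alpha$ is
even. In that case, with $\gamma=\alpha+\beta$ and $p=\alpha/2+\beta$, the
sequence $C$ is the solution of
\begin{equation}\label{eq:recursion}
\SEQ{0}{1,3,\ldots,2p-1}{\gamma}{\gamma+1,\gamma+3,\ldots,\gamma+2p-1}
\end{equation}
with initial conditions $C(1),\ldots,C(c)$, for any $c\ge\gamma+2p-1$.
\end{theorem}

The proof in \cite{EIJRT} takes $c=4\alpha+5\beta=3\gamma+2p$.

The ``only if'' part is Lemma~\ref{lem:necessary} with $p_1=p_2$. So assume that
$\alpha$ and $\beta$ satisfy the three conditions. Then
$1\le\gamma\le\gamma+\beta=2p$, and every frequency is at least $\gamma$. From
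$r_{2i-1}=1$ and $r_{2i}=r_i+1$ we get
\[
\phi(2i-1)=\gamma,\qquad \phi(2i)=\phi(i)+\beta\ge2p .
\]
Thus $\phi(2i-1)+\phi(2i)=\phi(i)+2p$, and summing over $i\le m$ gives
\begin{equation}\label{eq:double}
N_{2m}=N_m+2pm .
\end{equation}
Define
\[
g(n)=n-C(n-1)-C(n-3)-\cdots-C(n-2p+1),
\]
so that \eqref{eq:recursion} asks for $C(n)=C(g(n))+C(g(n-\gamma))$. We write
$\I{P}$ for $1$ if $P$ is true and $0$ otherwise.

\begin{lemma}\label{lem:half}
For every $n\ge1$,
\[
C(g(n))=\cl{C(n)/2}\qquad\text{and}\qquad \cl{C(n-\gamma)/2}=\fl{C(n)/2}.
\]
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $N_{2m}<n\le N_{2m+2}$ and put $d=n-N_{2m}$, so that
$1\le d\le\phi(m+1)+2p$. Position $N_{2m}$ ends a run of at least $2p$ copies of
$2m$ (for $m=0$ these are the zeros). Next come $\gamma$ copies of $2m+1$, and
then copies of $2m+2$ up to position $N_{2m+2}$. Hence
\begin{equation}\label{eq:local}
C(n-a)=2m+\I{a<d}+\I{a+\gamma<d}\qquad(0\le a\le2p).
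\end{equation}
Taking $a=0$ and $a=\gamma$ shows that $\cl{C(n)/2}=m+1$, and that
$\fl{C(n)/2}$ and $\cl{C(n-\gamma)/2}$ both equal $m+\I{\gamma<d}$.

It remains to prove that $C(g(n))=m+1$. Summing \eqref{eq:local} over
$a=1,3,\ldots,2p-1$ and using \eqref{eq:double}, we find
\[
g(n)=N_m+d-w,
\]
where $w$ is the number of terms less than $d$ in the list
\[
1,\quad 1+\gamma,\quad 3,\quad 3+\gamma,\quad\ldots,\quad 2p-1,\quad 2p-1+\gamma .
\]
The $i$th of these $2p$ terms lies in $[i,\,i+\gamma-1]$. So it is counted if
$i\le d-\gamma$, and it is not counted if $i\ge d$. Therefore
$\min\{d-\gamma,\,2p\}\le w\le d-1$, which gives
\[
1\le d-w\le\max\{\gamma,\,d-2p\}\le\phi(m+1).
\]
Thus $N_m<g(n)\le N_{m+1}$, that is, $C(g(n))=m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge\gamma+2p$. Lemma~\ref{lem:half}, applied to $n$ and to $n-\gamma$,
gives
\[
C(g(n))+C(g(n-\gamma))=\cl{C(n)/2}+\fl{C(n)/2}=C(n).
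\]
The inner arguments of \eqref{eq:recursion} lie between $n-\gamma-2p+1\ge1$ and
$n-1$. The outer arguments $g(n)$ and $g(n-\gamma)$ are therefore less than $n$,
and they are positive because, by the lemma, $C$ is nonzero at both. Hence $C$ is
the solution.
\end{proof}

For example, if $(\alpha,\beta)=(2,1)$, then $\gamma=3$, $p=2$ and
$N_1,\ldots,N_6=3,7,10,15,18,22$. For $n=17$ we have $m=2$ and $d=2$. One term of
the list $1,4,3,6$ is less than $2$, so $g(17)=N_2+2-1=8$. Indeed $C(8)=3$ and
$C(17)=5$.

\section{Recursions of Mixed Order and of Order 1}\label{sec:more}

The proof in \cite{EIJRT} that $\alpha$ is even uses $p_1=p_2$, which is the
standing assumption there. When $p_1\ne p_2$, growth rates alone do not exclude
odd $\alpha$. The next result shows that Theorem~\ref{thm:main} nevertheless
holds for all $2$-ary recursions.

\begin{theorem}\label{thm:mixed}
If \eqref{eq:general} is $(\alpha,\beta)$-Conolly, with any $p_1,p_2\ge1$, then
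$\alpha$ is even.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:necessary} we must show that $q=p_1+p_2$ is even. Since
$0<p_i<q$, it is enough to show that $q$ divides $2^ep_i$ for some $e$ and $i$.
Put $g_i(n)=n-s_i-\sum_jC(n-a_{ij})$, so that $C(n)=C(g_1(n))+C(g_2(n))$ for
large $n$.

Case 1: $\beta=0$. Here $C(n)=\cl{n/q}$ for $n\ge1$. As $n$ passes from $qm$ to
$qm+1$, the value $C(n)$ increases, while each $g_i(n)$ increases by at most $1$.
So for every large $m$ one of $g_1(qm)$ and $g_2(qm)$ is a multiple of $q$. Among
three consecutive values of $m$, the same index $i$ serves twice. Since
$g_i(n+q)=g_i(n)+q-p_i$ for large $n$, it follows that $q$ divides $2p_i$.

Case 2: $\beta\ge1$. Let $a=\max a_{ij}$ and let $k$ be large. As $n$ runs through
the last $\phi(2^k)-a$ positions at which $C(n)=2^k$, every $C(n-a_{ij})$ equals
$2^k$, so each $g_i(n)$ runs through consecutive integers. The two summands are
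then nondecreasing with constant sum, so both are constant. Let $u_k$ be the
value of the first. Then $\phi(u_k)\ge\phi(2^k)-a$, so $r_{u_k}\ge k+1-a$ and
$u_k/2^{k-a}$ is an integer. By Lemma~\ref{lem:necessary},
$u_k/2^k=C(g_1(n))/C(n)$ tends to $1-p_1/q=p_2/q$. Hence $2^ap_2/q$ is a limit of
integers, and $q$ divides $2^ap_2$.
\end{proof}

Equation \eqref{eq:double} also gives a quick proof of the second recursion for
the Conolly sequence found in \cite[Theorem 3.1]{EIJRT}. We use the monotonicity
of the argument of a summand, a device that appears in \cite[Section 2]{IKRT}.

\begin{theorem}\label{thm:H}
The $(0,1)$-Conolly sequence is the solution of $\SEQ{0}{2}{3}{5}$ with initial
conditions $1,2,2,3,4$.
\end{theorem}

\begin{proof}
The function $f(n)=n-C(n-2)$ is nondecreasing. For $m\ge0$, position $N_{4m}$
ends a run of at least three copies of $4m$, so \eqref{eq:double} gives
$f(N_{4m}+i)=N_{2m}+i$ for $i=0,1,2$. Since $N_{2m+1}=N_{2m}+1$, it follows for
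$i=0,1$ that $N_{2m+i}<f(n)$ if and only if $N_{4m}+i<n$.

Now $C(x)$ is the number of $j\ge0$ with $N_j<x$. So $C(f(n))+C(f(n-3))$ counts
the numbers
\[
N_{4m},\quad N_{4m}+1,\quad N_{4m}+3,\quad N_{4m}+4\qquad(m\ge0)
\]
that are less than $n$. These numbers are $N_{4m},\ldots,N_{4m+3}$, so the count
is $C(n)$. For $n\ge6$ all arguments lie between $1$ and $n-1$, since
$1=f(1)\le f(n-3)\le f(n)<n$.
\end{proof}

\section{Classifying the $(2p,0)$-Conolly Recursions}\label{sec:ceiling}

The $(2p,0)$-Conolly sequence is $\cl{n/2p}$. All recursions of order $p$ that it
satisfies were found in \cite[Theorem 5.2]{EIJRT} through a chain of six lemmas;
later work on ceiling function solutions includes \cite{DIKT,IKT}. The argument
becomes short if one first adds the equations for $n$ and $n+2p$. Let $\bar a$
denote the remainder of $a$ modulo $2p$, with $0\le\bar a<2p$.

\begin{theorem}\label{thm:ceiling}
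Let $p\ge1$ and let $s,t,a_i,b_i$ be any integers. The function $\cl{n/2p}$
satisfies the equation of $\SEQ{s}{a_1,\ldots,a_p}{t}{b_1,\ldots,b_p}$ for all
integers $n$ if and only if the following hold.
\begin{enumerate}
\item For $0\le j<p$, each of the inequalities $\bar a_i\le j$ and
$\bar a_i\ge2p-j$ holds for at most $j$ indices $i$.
\item The same is true with $b_i$ in place of $a_i$.
\item The numbers $-s+\sum_i\fl{a_i/2p}$ and $-t+\sum_i\fl{b_i/2p}$ are, in some
order, $2pd$ and $-2pd-p$ for an integer $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g_1(n)=n-s-\sum_i\cl{(n-a_i)/2p}$ and define $g_2$ likewise from $t$ and the
$b_i$. For $k=1,2$ let $u_k(n)=\cl{g_k(n)/p}$, so that $u_k(n+2p)=u_k(n)+1$. The
equation in question is
\begin{equation}\label{eq:ceil}
\cl{u_1(n)/2}+\cl{u_2(n)/2}=\cl{n/2p}.
\end{equation}
Adding its instances at $n$ and $n+2p$, and using $\cl{u/2}+\cl{(u+1)/2}=u+1$, we
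obtain
\begin{equation}\label{eq:sum}
u_1(n)+u_2(n)=2\cl{n/2p}-1 .
\end{equation}
Conversely \eqref{eq:sum} implies \eqref{eq:ceil}, because it makes exactly one
$u_k(n)$ odd. So we need to decide when \eqref{eq:sum} holds for all $n$.

From $n=0$ to $n=1$ the right side of \eqref{eq:sum} rises from $-1$ to $1$,
while each $g_k$ rises by at most $1$. Hence \eqref{eq:sum} forces $g_1(0)$ and
$g_2(0)$ to be multiples of $p$ with sum $-p$. This is condition (3), which we now
assume.

Both sides of \eqref{eq:sum} increase by $2$ when $n$ increases by $2p$, so we may
take $1\le n\le2p$. Then $g_k(n)=g_k(0)+n-w_k(n)$, where $w_1(n)$ and $w_2(n)$
count the indices $i$ with $\bar a_i<n$ and with $\bar b_i<n$, respectively. Thus
\eqref{eq:sum} becomes
\[
\cl{\frac{n-w_1(n)}{p}}+\cl{\frac{n-w_2(n)}{p}}=2 .
\]
As $0\le w_k(n)\le p$, both terms are at most $1$ when $n\le p$, and both are at
least $1$ when $n>p$. So the equation holds exactly when both terms equal $1$.
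This means that $w_k(n)\le n-1$ for $1\le n\le p$ and $p-w_k(n)\le2p-n$ for
$p<n\le2p$. With $n=j+1$ and $n=2p-j$, respectively, these are conditions (1) and
(2).
\end{proof}

Suppose that $s,t\ge0$ and $a_i,b_i\ge1$. For large $n$ the arguments
$g_k(n)=n/2+O(1)$ lie between $1$ and $n-1$. Also, \eqref{eq:ceil} holds for all
$n$ once it holds for large $n$, since both sides increase by $2$ when $n$
increases by $4p$. Hence the three conditions say exactly when the recursion is
$(2p,0)$-Conolly.

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Lemma~\ref{lem:half} uses only one property of the shifts
$1,3,\ldots,2p-1$. Call $(a_1,\ldots,a_p)$ \emph{admissible} if the $2p$ numbers
$a_j$ and $a_j+\gamma$ can be listed so that the $i$th lies in
$[i,\,i+\gamma-1]$. This forces $1\le a_j\le2p-1$, so \eqref{eq:local} applies.
The same proof then shows that
\[
\SEQ{0}{a_1,\ldots,a_p}{\gamma}{\gamma+b_1,\ldots,\gamma+b_p}
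\]
is $(\alpha,\beta)$-Conolly whenever $(a_j)$ and $(b_j)$ are both admissible. For
$\alpha=0$, compare \cite[Theorem 4.3]{EIJRT}.

When $p=2$ and $\gamma$ is $2$ or $3$, every pair in $\{1,2\}\times\{2,3\}$ is
admissible. Together with \eqref{eq:recursion} for $\gamma=1$, this accounts for
$33$ of the $180$ recursions of order $2$ listed in \cite[Conjecture 5.1]{EIJRT}.
We have not treated the others, nor the conjecture that the list is complete. A
counting criterion for $\beta>0$ that is necessary as well as sufficient, like
that of Theorem~\ref{thm:ceiling}, would be a natural next step.

\end{document}
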